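# Integral representation of Lyapunov exponents without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos and Nisoli proved a variational principle for Markov operators on bundles with compact fibres, and deduced integral formulas for the Lyapunov exponents of Markov matrix products. We remove both compactness and finite dimensionality. For every log-integrable ergodic Markov cocycle on a separable Banach space, their annealed construction gives a spectrum $\gamma_1\ge\gamma_2\ge\cdots$. We show that it has an integral representation and describes the almost sure growth of generic frames. It is related to the classical spectrum by $\lambda_k=\max(\gamma_k,\kappa)$, where $\kappa=\inf_k\lambda_k$. If the space has type $p$ and the products have entropy $h$, then $\gamma_k\ge\kappa-h/p$. Every spectrum allowed by these relations occurs on $\ell_p$.

## 1. Results

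Throughout, $P$ is a Markov kernel on a standard Borel space $Z$, with invariant probability $\nu$. The stationary chain is $(Z_n)_{n\in\mathbb Z}$, its shift is $T$, and $\mathbb P_z,\mathbb E_z$ refer to the chain started at $z$.

### 1.1 Previous work

For invertible random matrices, the top exponent is a maximum of integrals over stationary projective measures [F, FK, Ki]. Singular i.i.d. matrices are treated under additional hypotheses in [DG]. The most general results of this kind that I know are two theorems of Barrientos and Nisoli [BN].

* On a bundle with **compact fibres**, under continuity hypotheses, the fibrewise maximal growth rate equals the maximal integral of the potential over invariant lifts.
* For Markov products of possibly singular **matrices**, $\lambda_1+\dots+\lambda_k$ equals an annealed growth rate, and also a maximal integral on the Grassmannian.

The sequel [BNM] also concerns bundles of finite rank.

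In infinite dimensions, integral formulas are known for particular smoothing equations: hyperviscous SPDEs [HR] and cocycles over the stochastic Navier–Stokes equations [LLL, PR]. Those papers also prove uniqueness of the stationary measure, which we do not address. The general multiplicative ergodic theorems [R, GQ, Bl, Za] resolve only the exponents above $\kappa$. The theorem of [BHL] goes beyond quasi-compactness, but requires a tracial von Neumann algebra.

### 1.2 The variational principle on arbitrary bundles

A *system* consists of:

* a standard Borel space $E$ and a Borel surjection $\pi:E\to Z$;
* a Markov kernel $Q$ on $E$ with $Q(f\circ\pi)=(Pf)\circ\pi$;
* a Borel potential $\varphi:E\to[-\infty,\infty)$ with $\varphi\le g\circ\pi$, where $g:Z\to[0,\infty)$ is Borel and $\nu$-integrable.

A *lift* is a probability $\eta$ on $E$ with $\pi_*\eta=\nu$. It is *invariant* if $\eta Q=\eta$, and *ergodic* if it is extreme among invariant lifts. A *section* is a Borel map $s:Z\to E$ with $\pi\circ s=\mathrm{id}$ almost everywhere. For a $Q$-chain $(\xi_i)$ put $S_n=\sum_{i<n}\varphi(\xi_i)$.

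Write $\mathcal Mu(z)=\sup_{\pi^{-1}(z)}u$ and $\varphi^M=\max(\varphi,g\circ\pi-M)$ for $M\in\mathbb N$. Define
$$
\Lambda(\varphi)=\lim_n\frac1n\int\mathcal M\Big(\sum_{i<n}Q^i\varphi\Big)d\nu,
\qquad
\Lambda^\sharp=\inf_M\Lambda(\varphi^M)\ge\Lambda(\varphi).
$$
The two rates agree if $\varphi$ has an integrable lower bound depending only on $z$. We will see that they also agree for every linear cocycle.

A *compactification* consists of compact metric spaces $Z^*,E^*$ containing $Z,E$ as dense Borel subsets, such that:

* $\pi$ extends continuously;
* $P,Q$ extend to intertwined Feller kernels;
* $\varphi-g\circ\pi$ extends continuously with values in $[-\infty,0]$.

The part $\bar E$ of $E^*$ lying over $Z$ is then a system with compact fibres. We use the same letters for its data.

**Theorem 1.**

**(a)** Every system has a compactification for which
$$
\Lambda^\sharp=\max\Big\{\int\varphi\,d\eta:\ \eta\text{ an invariant lift on }\bar E\Big\}.
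$$
The maximum is attained at an ergodic lift.

**(b)** Let $\nu$ be ergodic. For almost every $z$ and every starting point over $z$, $\limsup S_n/n\le\Lambda^\sharp$ almost surely. If $\Lambda^\sharp>-\infty$, then for each $\varepsilon>0$ there is $n_0$ with the following property. For every $n_1$, some section $s$ satisfies
$$
\mathbb P\big(S_n>n(\Lambda^\sharp-\varepsilon)\text{ for all }n_0\le n\le n_1\big)>1-\varepsilon
\quad\text{when }\xi_0=s(Z_0).
$$

**(c)** There are always lifts $\eta_N$ on $E$ such that
$$
\|\eta_NQ-\eta_N\|_{TV}\to0,\qquad
\liminf_N\int\varphi^M d\eta_N\ge\Lambda^\sharp\quad\text{for every }M. \tag{1}
$$
Suppose that $\Lambda^\sharp>-\infty$ and that $E$ is a Borel subset of $Z\times Y$ with closed fibres, where $Y$ is Polish. Suppose that $\varphi$ is fibrewise upper semicontinuous. Suppose also that, for bounded Borel fibrewise continuous $\psi$, the function $Q\psi$ is fibrewise continuous at every point where $\varphi>-\infty$.

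Then the maximum in (a) is attained on $E$ itself if and only if some sequence satisfying (1) has tight $Y$-marginals. In that case $\Lambda(\varphi)=\Lambda^\sharp$, and there is an ergodic maximizer on $E$.

For compact $Y$ tightness is automatic, so (c) contains the abstract principle of [BN]. The case $\Lambda^\sharp=-\infty$ of that principle is trivial.

### 1.3 Cocycles on Banach spaces

Let $X$ be a separable real Banach space with closed unit ball $B$. Let $A:Z\to\mathcal L(X)$ be strongly measurable, with $\log^+\|A\|\in L^1(\nu)$. We assume no invertibility, compactness or irreducibility. We take $\nu$ ergodic; see Remark 7 for the non-ergodic case. Put $A_n=A(Z_{n-1})\cdots A(Z_0)$.

For $v\in X^k$ define
$$
\operatorname{vol}(v)=\sup\{|\det(f_i(v_j))|:\ f_i\in X^*,\ \|f_i\|\le1\}.
$$
In a Hilbert space this is the usual volume. Let $G_k$ be the Grassmannian of $k$-planes. For $W\in G_k$ with basis $v$, put
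$$
\operatorname{Jac}(L|W)=\frac{\operatorname{vol}(Lv)}{\operatorname{vol}(v)},
\qquad D_k(L)=\sup_{W\in G_k}\operatorname{Jac}(L|W).
$$
The classical and annealed growth rates are
$$
\Sigma_k=\lim_n\frac1n\mathbb E\log D_k(A_n),\qquad
\Lambda_k=\lim_n\frac1n\int\sup_{W\in G_k}\mathbb E_z\log\operatorname{Jac}(A_n|W)\,d\nu(z).
$$
Clearly $\Lambda_k\le\Sigma_k$. Both are $0$ for $k=0$ and $-\infty$ for $k>\dim X$. Set
$$
\lambda_k=\Sigma_k-\Sigma_{k-1},\qquad \gamma_k=\Lambda_k-\Lambda_{k-1},\qquad \kappa=\inf_k\lambda_k,
$$
where a difference is $-\infty$ if its first term is. The $\lambda_k$ are the usual Lyapunov exponents. For matrices, and for compact operators, $\kappa=-\infty$.

The *Grassmannian system* is $E_k=Z\times(G_k\sqcup\{\dagger\})$, where $\dagger$ is isolated. Its potential is $\varphi(z,W)=\log\operatorname{Jac}(A(z)|W)$, with $\varphi(z,\dagger)=-\infty$. Its chain moves from $(z,W)$ to $(z',A(z)W)$, where $z'\sim P(z,\cdot)$. Here $A(z)W$ means $\dagger$ if the dimension drops or if $W=\dagger$. Thus $\Lambda(\varphi)=\Lambda_k$.

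Let
$$h=\liminf_n\tfrac1nH(A_n\mid Z_0),$$
where $H$ is Shannon entropy, taken to be infinite for non-discrete laws. One has $h\le H(Z_1\mid Z_0)$.

Recall that $X$ has *type* $p\in[1,2]$ if there is $\tau$ with $\mathbb E\|\sum\pm x_i\|^p\le\tau^p\sum\|x_i\|^p$ for all finite families and independent fair signs. Every Banach space has type $1$, and Hilbert spaces have type $2$.

**Theorem 2 (main theorem).**

**(i) Integral representation.** For every $k\le\dim X$, $\Lambda_k$ is the maximum of $\int\varphi\,d\eta$ over invariant lifts on a compactification of $E_k$. If $\lambda_k>\kappa$, no compactification is needed:
$$
\lambda_1+\dots+\lambda_k=\Lambda_k
=\max\Big\{\int\log\operatorname{Jac}(A(z)|W)\,d\eta:\ \eta\text{ an invariant lift on }E_k\Big\}.
$$
Both maxima are attained at ergodic lifts.

**(ii) Strong law.** For almost every $z$ and every $v\in X^k$,
$$\limsup_n\tfrac1n\log\operatorname{vol}(A_nv)\le\Lambda_k\qquad\mathbb P_z\text{-a.s.}$$
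Moreover, there are Borel maps $e_{ij}:Z\to X$ with $\sum_j\|e_{ij}\|\le1$ and the following property. For any Borel maps $u_i:Z\to X$ and almost every $t\in[-1,1]^{\mathbb N\times\mathbb N}$, the maps $v_i=u_i+\sum_jt_{ij}e_{ij}$ satisfy
$$
\lim_n\tfrac1n\log\operatorname{vol}\big(A_nv_1(Z_0),\dots,A_nv_k(Z_0)\big)=\Lambda_k
\quad\text{a.s., for every }k.
$$

**(iii) Comparison of spectra.** The sequence $(\gamma_k)$ is nonincreasing, and $\lambda_k=\max(\gamma_k,\kappa)$ for every $k$.

**(iv) Entropy bound.** If $X$ has type $p$ and $h<\infty$, then $\gamma_k\ge\kappa-h/p$ for every $k$. In particular, the two spectra coincide when $h=0$.

**(v) Sharpness.** Let $p\in[1,2]$, $h\in[0,\infty)$ and $\kappa\in\mathbb R$. Let $(c_k)$ be any nonincreasing real sequence with $\kappa-h/p\le\lim c_k\le\kappa$. Some i.i.d. product of finitely many operators on $\ell_p$ has these values of $h$ and $\kappa$, and has $\gamma_k=c_k$ for all $k$.

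A measurable Euclidean bundle is measurably isometric to a trivial one. So the Grassmannian formulas of [BN] are the case $X=\mathbb R^d$, with $Z$ their state-phase space. Their exterior-power formulas follow by the Plücker embedding.

For $\lambda_k>\kappa$, the almost sure growth of generic frames can also be read off from the multiplicative ergodic theorem. The point of (ii) is that it needs no such condition. Its simplest case is the following.

**Corollary 3.** For i.i.d. operators on any separable Banach space with $\mathbb E\log^+\|A_1\|<\infty$, there is a vector $e$ such that, for every $u\in X$ and almost every $t\in[-1,1]$,
$$
\lim_n\frac1n\log\|A_n(u+te)\|=\lim_n\frac1n\sup_{\|x\|=1}\mathbb E\log\|A_nx\|\quad\text{a.s.}
$$

Thus the strong law holds for a prevalent set of vectors, in the sense of [HSY]. The limit can be smaller than $\lambda_1$, even for invertible operators (§7).

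**Credit for methods.** The compactification is a relative form of the classical Ray–Knight construction. Bates and Chatterjee [BC] use a compactification in a similar spirit for directed polymers. The averaging and martingale arguments of §2 follow [FK, BN]. The subspace in §5 is the fast Oseledets space, constructed by volume methods as in [GQ, Bl, Za]. The estimate in §6 is a relative of Ball's plank theorem [Ba] and of the weighted polarization inequality [GOP]; the latter gives its case $k=1$ in Hilbert space. Formula (iii) resembles the generalized Berger–Wang formula [M].

## 2. Proof of Theorem 1

We use the Jankov–von Neumann selection theorem [Ke, 18.1]. If $u$ is Borel and bounded above, then $\mathcal Mu$ is universally measurable, and
$$\int\mathcal Mu\,d\nu=\sup_s\int u\circ s\,d\nu,$$
where $s$ ranges over sections.

Subtracting $g\circ\pi$ from $\varphi$ shifts all rates by $\int g\,d\nu$; for (b) this uses Birkhoff's theorem. So assume $g=0$ and $\varphi\le0$.

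For $u_n=\sum_{i<n}Q^i\varphi$, intertwining gives $\mathcal Mu_{n+m}\le\mathcal Mu_n+P^n\mathcal Mu_m$. Hence the limit defining $\Lambda(\varphi)$ exists and is an infimum. The same holds for $\varphi^M$.

**Approximately invariant lifts.** Choose sections $s_N$ with
$$\int\Big(\sum_{i<N}Q^i\varphi^N\Big)\circ s_N\,d\nu\ge N\Lambda^\sharp-1,$$
and put $\eta_N=\frac1N\sum_{i<N}((s_N)_*\nu)Q^i$. These are lifts, and $\|\eta_NQ-\eta_N\|_{TV}\le2/N$. Since $\varphi^M\ge\varphi^N$ for $N\ge M$, they satisfy (1).

**Proof of (a).** Choose bounded Borel functions $a_{n,M}\ge\mathcal M(\sum_{i<n}Q^i\varphi^M)$, with equality almost everywhere.

Take a separable, uniformly closed, $P$-invariant unital algebra $\mathcal A$ of bounded Borel functions on $Z$ that separates points and contains all $a_{n,M}$. It is obtained by closing a countable family under $P$ and the algebra operations. In the same way, take a $Q$-invariant algebra $\mathcal B$ on $E$ that separates points and contains $e^\varphi$ and $\mathcal A\circ\pi$.

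Write $\mathcal A=C(Z^*)$ and $\mathcal B=C(E^*)$, with $Z^*,E^*$ compact metric. Evaluation embeds $Z$ and $E$ densely, and the images are Borel by the Lusin–Souslin theorem [Ke, 15.1]. The positive unital operators $P,Q$ on these algebras define intertwined Feller kernels extending the original ones. The homomorphism $f\mapsto f\circ\pi$ extends $\pi$ continuously. We have obtained a compactification.

By density and continuity,
$$
\sum_{i<n}Q^i\varphi^M\le a_{n,M}\circ\pi\quad\text{on }\bar E. \tag{2}
$$
Every lift on $E^*$ is carried by $\bar E$. Integrating (2) shows that every invariant lift has $\int\varphi\,d\eta\le\Lambda^\sharp$.

Pass to a subsequence along which $\eta_N\to\eta$ weakly on $E^*$. By (1) and the Feller property, $\eta$ is an invariant lift with $\int\varphi^M d\eta\ge\Lambda^\sharp$ for every $M$. Hence it is a maximizer.

The map $\eta\mapsto\int\varphi\,d\eta$ is affine and upper semicontinuous. So the maximizers form a nonempty compact face of the invariant lifts. An extreme point of this face is ergodic.

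**Proof of (b).** Put $w=\frac1n\sum_{i<n}\sum_{j<i}Q^j\varphi^M$, a bounded function. By (2),
$$\varphi\le\varphi^M\le\tfrac1n a_{n,M}\circ\pi+w-Qw\quad\text{on }\bar E.$$
Up to a bounded term, $\sum_{i<N}(w-Qw)(\xi_i)$ is a martingale with bounded increments. It is therefore $o(N)$ almost surely. Since $(\pi\xi_i)$ is a $P$-chain, Birkhoff's theorem gives
$$\limsup_N S_N/N\le\tfrac1n\int a_{n,M}\,d\nu$$
almost surely, for almost every $z$ and every starting point in $\bar E$ over $z$. Taking the infimum over $n,M$ proves the upper bound.

Now let $\Lambda^\sharp>-\infty$, and start the chain from the maximizer $\eta=\lim\eta_N$. The Birkhoff limit of $S_n/n$ has mean $\Lambda^\sharp$ and is at most $\Lambda^\sharp$, so it equals $\Lambda^\sharp$. Choose $n_0$ such that, with probability greater than $1-\varepsilon$, we have $S_n>n(\Lambda^\sharp-\varepsilon)$ for all $n\ge n_0$.

For fixed $n_1$, the inequalities with $n_0\le n\le n_1$ define an open subset of $(E^*)^{n_1}$. By the Feller property, finite-dimensional laws of the chain started from $\eta_N$ converge to those of the chain started from $\eta$. So this event has probability greater than $1-\varepsilon$ for some initial law $\eta_N$, which is a lift on $E$. Apply the selection formula to the probability of the event as a function of the starting point.

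**Proof of (c).** A maximizer on $E$ gives a constant tight sequence satisfying (1).

Conversely, let $(\eta_N)$ be tight and satisfy (1). The Prokhorov and portmanteau theorems for Young measures [CRV] give a subsequence and a probability $\eta$ on $Z\times Y$, with first marginal $\nu$, such that
$$\limsup_N\int u\,d\eta_N\le\int u\,d\eta$$
for all bounded Borel fibrewise upper semicontinuous $u$.

Taking $u=1_E$ gives $\eta(E)=1$. The inequality then holds for such functions defined only on $E$: extend them by their infimum. In particular $\int\varphi^M d\eta\ge\Lambda^\sharp$ for all $M$.

Let $\psi:E\to[0,1]$ be Borel and fibrewise continuous. The function $(Q\psi)1_{\{\varphi\ge-M\}}$ is fibrewise upper semicontinuous. Also $\limsup_N\eta_N(\varphi<-M)\le|\Lambda^\sharp|/M$, by (1). Therefore
$$\int\psi\,d\eta=\lim_N\int Q\psi\,d\eta_N\le\int Q\psi\,d\eta+|\Lambda^\sharp|/M.$$
Let $M\to\infty$, and repeat with $1-\psi$. This proves that $\eta$ is invariant. Hence
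$$\Lambda^\sharp\le\int\varphi\,d\eta\le\Lambda(\varphi)\le\Lambda^\sharp.$$
By Choquet's theorem, $\eta$ is an average of ergodic maximizers on $\bar E$. Almost all of them are carried by $E$. ∎

## 3. Volume estimates

The function $\operatorname{vol}$ is a seminorm in each variable, and a change of basis multiplies it by the absolute determinant. Put $d=\operatorname{dist}(v_k,\operatorname{span}(v_1,\dots,v_{k-1}))$. Then
$$
d\operatorname{vol}(v_1,\dots,v_{k-1})\le\operatorname{vol}(v_1,\dots,v_k)\le kd\operatorname{vol}(v_1,\dots,v_{k-1}). \tag{3}
$$
For the first inequality, choose $f_k$ vanishing on the span, with $f_k(v_k)=d$. For the second, subtract from $v_k$ a nearest point of the span and expand along the last column.

Thus $\operatorname{vol}(v)\le k!\prod\|v_i\|$. By Riesz's lemma in finite dimensions, every $k$-plane has a basis in $B^k$ of volume at least $1$. Call such a basis *good*. By Cramer's rule, the coordinates of $y$ in a good basis are at most $k!\|y\|$ in absolute value. Good bases of random planes can be selected measurably.

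Put
$$
V_k(L)=\sup_{v\in B^k}\operatorname{vol}(Lv),\qquad
s_k(L)=\inf_{\dim F<k}\ \sup_{x\in B}\operatorname{dist}(Lx,F),
$$
with $V_0=1$. Then
$$
D_k\le V_k\le k!\,D_k,\qquad s_kV_{k-1}\le V_k\le k^2s_kV_{k-1}. \tag{4}
$$
Only the last inequality does not follow at once from (3). Suppose $LB$ lies within distance $s$ of $F$, where $\dim F<k$. Given $f_1,\dots,f_k$, some combination $\sum c_if_i$ with $\max|c_i|=1$ vanishes on $F$. It is bounded by $ks$ on $LB$. Substitute it for a row with $|c_i|=1$ and expand along that row.

By (4) and Kingman's theorem, $\frac1n\log s_k(A_n)\to\lambda_k$ almost surely whenever $\Sigma_{k-1}>-\infty$. Also $\Sigma_{k-1}=-\infty$ implies $\Sigma_k=-\infty$. So $(\lambda_k)$ is nonincreasing.

From now on, all indexed variables $t$ are independent, uniform on $[-1,1]$, and independent of the chain.

**Lemma 4.** Let $u,w\in X^k$, $L\in\mathcal L(X)$ and $v_i=u_i+t_iw_i$. For $r>0$,
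$$
\mathbb P\big(\operatorname{vol}(Lv)<e^{-kr}\operatorname{vol}(Lw)\big)\le ke^{-r},
\qquad
\mathbb E\log\operatorname{vol}(Lv)\ge\log\operatorname{vol}(Lw)-k.
$$

*Proof.* Assume $\operatorname{vol}(Lw)>0$. If $q$ is a seminorm and $q(y)>0$, the set $\{t:q(x+ty)<e^{-r}q(y)\}$ has diameter at most $2e^{-r}$. Its probability is thus at most $e^{-r}$. Integrating in $r$ gives $\mathbb E\log q(x+ty)\ge\log q(y)-1$. Apply both bounds while replacing $w_i$ by $v_i$, one index at a time. ∎

## 4. The strong law

In §§4–5 we replace $A$ by $A/\max(1,\|A\|)$. This leaves the Grassmannian chain unchanged, and shifts all $k$-volume rates by $k\int\log^+\|A\|\,d\nu$. So we assume $\|A\|\le1$ and take $g=0$.

### 4.1 Truncation does not change the rate

The difficulty is that a plane with good truncated growth may be annihilated with small probability. We repair this by superposing countably many planes.

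**Proposition 5.** For the Grassmannian system, $\Lambda^\sharp=\Lambda_k$.

*Proof.* We may assume $\Lambda^\sharp>-\infty$. Fix $n$ and put $c=1-n\Lambda^\sharp$. For each $M$, some section $W^M$ starts a chain with $\mathbb E\sum_{i<n}\varphi^M(\xi_i)\ge-c$. We may assume that it avoids $\dagger$, since replacing $\dagger$ by a fixed plane cannot decrease this sum. The variables
$$U^M=-\log\operatorname{Jac}(A_n|W^M(Z_0))\in[0,\infty]$$
satisfy $\mathbb E\min(U^M,M)\le c$. A subsequence converges in law on $[0,\infty]$ to a variable $U$ with $\mathbb EU\le c$.

Choose numbers $1\le b_1<b_2<\cdots$ that are not atoms of $U$ and satisfy $\mathbb E[U;U>b_j]<2^{-j}$. Going far enough along the subsequence, we find sections $W_j$ whose variables $U_j$ satisfy
$$b_j\,\mathbb P(U_j>b_j)<2^{-j},\qquad \mathbb E[U_1;U_1\le b_1]<c+1,$$
$$\mathbb E[U_j;\ b_{j-1}<U_j\le b_j]<2^{1-j}\qquad(j\ge2).$$

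Let $J=\min\{j:U_j\le b_j\}$. Then $\mathbb P(J>j)\le2^{-j}$, so $\mathbb EJ\le2$. For $j\ge2$,
$$\mathbb E[U_j;J=j]\le b_{j-1}\mathbb P(U_{j-1}>b_{j-1})+2^{1-j}\le2^{2-j}.$$
Hence $\mathbb EU_J\le c+3$.

Let $w_j(z)$ be a good basis of $W_j(z)$, and set $v_i=\sum_j2^{-j}t_{ij}w_{j,i}(Z_0)\in B$. Condition on the chain, which fixes $J$, and on all $t_{ij}$ with $j\ne J$. Lemma 4 gives
$$\mathbb E\log\operatorname{vol}(A_nv)\ge-\mathbb EU_J-k\,\mathbb EJ-k\ge-c-3-3k.$$
The frame $v$ depends only on $Z_0$ and $t$, and $\operatorname{vol}(v)\le k!$. Consequently
$$\int\sup_W\mathbb E_z\log\operatorname{Jac}(A_n|W)\,d\nu\ge n\Lambda^\sharp-4-3k-\log k!.$$
Divide by $n$ and let $n\to\infty$. ∎

With Theorem 1(a), this proves the first assertion of Theorem 2(i). With Theorem 1(b), it proves the upper bound in (ii).

### 4.2 The lower bound in (ii)

Fix $k$ with $\Lambda_k>-\infty$. For $\varepsilon=2^{-j}$, Theorem 1(b) supplies a threshold that does not depend on the end of the time window. Choose increasing integers $N_j\ge j^2$ above these thresholds. There are then sections $W^k_j$, which we may again take to avoid $\dagger$, such that with probability greater than $1-2^{-j}$,
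$$
\log\operatorname{Jac}(A_n|W^k_j(Z_0))>n(\Lambda_k-2^{-j})\quad\text{for all }N_j\le n<N_{j+1}. \tag{5}
$$
By Borel–Cantelli, (5) almost surely holds for all large $j$.

Let $w^k_j$ be good bases of these planes. For each $i$, let the family $(e_{i\,\cdot})$ enumerate the maps
$$2^{-k-j}w^k_{j,i}\qquad(k\ge i,\ j\ge1),$$
using zero when $\Lambda_k=-\infty$. Their norms sum to at most $1$.

Take any $u_i$, and let $v=(v_1,\dots,v_k)$ be the resulting frame, evaluated at $Z_0$. For $N_j\le n<N_{j+1}$, apply Lemma 4 with $r=\sqrt n$ to the $k$ random coefficients of $w^k_j$. Outside an event of probability at most $ke^{-\sqrt n}$,
$$\log\operatorname{vol}(A_nv)\ge\log\operatorname{Jac}(A_n|W^k_j(Z_0))-k(k+j)-k\sqrt n.$$
These probabilities are summable, and $j\le\sqrt n$. Together with (5), this gives $\liminf\frac1n\log\operatorname{vol}(A_nv)\ge\Lambda_k$ almost surely, jointly in $t$ and the chain. Fubini's theorem completes the proof of (ii).

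### 4.3 Two consequences

**The sequence $(\gamma_k)$ is nonincreasing.** By (3),
$$
\operatorname{vol}(x_1,\dots,x_{k+1})\operatorname{vol}(x_1,\dots,x_{k-1})
\le(k+1)\operatorname{vol}(x_1,\dots,x_k)\operatorname{vol}(x_1,\dots,x_{k-1},x_{k+1}).
$$
Take $x_i=A_nv_i(Z_0)$ with $v_i$ as in (ii). Use the limits on the left and the upper bound on the right. This gives $\Lambda_{k+1}+\Lambda_{k-1}\le2\Lambda_k$. Also, by (3) and (ii), $\Lambda_k=-\infty$ implies $\Lambda_{k+1}=-\infty$. Hence $\gamma_{k+1}\le\gamma_k$.

**Proof of Corollary 3.** Let the $Z_n$ be i.i.d. and put $\alpha_n=\sup_{\|x\|=1}\mathbb E\log\|A_nx\|$. Since $\|A\|\le1$, the $n$-th integral defining $\Lambda_1$ lies between $\alpha_n$ and $\alpha_{n-1}$. So $\alpha_n/n\to\Lambda_1$.

Take $v_1$ from (ii). By independence and Fubini's theorem, for almost every $z$ the deterministic vector $e=A(z)v_1(z)$ has almost sure growth rate $\Lambda_1$. Lemma 4 with $r=\sqrt n$ and Borel–Cantelli give the lower bound for $u+te$. The upper bound is in (ii). ∎

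## 5. Exponents above $\kappa$

Write $\delta(W,F)=\sup_{y\in W\cap B}\operatorname{dist}(y,F)$. The Hausdorff distance $d$ between unit spheres makes $G_j$ a Polish space. On $G_j$, the quantities $d$ and $\delta$ are comparable up to constants depending on $j$ [Bl, Lemma 2.6].

**Lemma 6.** Let $v\in B^j$ satisfy $\operatorname{vol}(Lv)\ge\theta V_j(L)>0$, and put $F=\operatorname{span}Lv$.

1. For $x\in X$, $\operatorname{dist}(Lx,F)\le(j+1)^2\theta^{-1}s_{j+1}(L)\|x\|$.
2. Every $y\in F$ equals $Lx$ for some $x$ with $\|x\|\le j^2\theta^{-1}\|y\|/s_j(L)$.

*Proof.* For $x\in B$, (3) gives $\operatorname{vol}(Lv)\operatorname{dist}(Lx,F)\le V_{j+1}(L)$. Now (4) gives the first claim.

For the second, write $y=\sum c_iLv_i$. Replacing the $i$-th vector of $Lv$ by $y$ gives
$$|c_i|\operatorname{vol}(Lv)\le jV_{j-1}(L)\|y\|\le jV_j(L)\|y\|/s_j(L).$$
Take $x=\sum c_iv_i$. ∎

Assume $\lambda_k>\kappa$. Let $m\ge k$ be the largest index with $\lambda_m=\lambda_k$, and fix $0<\beta<\lambda_m-\lambda_{m+1}$. Note that $\Sigma_m$ is finite. Constants $C$ below depend only on $m$.

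**Step 1: an equivariant subspace determined by the past.** Put $K_n=A(Z_{-1})\cdots A(Z_{-n})$. Kingman's theorem for $T^{-1}$ and (4) give $\frac1n\log s_j(K_n)\to\lambda_j$ almost surely, for $j\le m+1$.

As a measurable function of $K_n$, choose $v^n\in B^m$ with $\operatorname{vol}(K_nv^n)\ge V_m(K_n)/2$. Let $F_n=\operatorname{span}K_nv^n$.

Since $K_{n+1}=K_nA(Z_{-n-1})$ and $\|A\|\le1$, the two parts of Lemma 6 give
$$\delta(F_{n+1},F_n)\le C\,\frac{s_{m+1}(K_n)}{s_m(K_{n+1})}=O(e^{-\beta n})\quad\text{a.s.}$$
So $F_n$ converges to a random $m$-plane $F$ that depends only on $(Z_i)_{i<0}$, and $d(F_n,F)=O(e^{-\beta n})$.

Since $A(Z_0)K_n=K_{n+1}\circ T$, the same lemma gives
$$\sup_{y\in F_n\cap B}\operatorname{dist}\big(A(Z_0)y,\,F_{n+1}\circ T\big)\le C\,\frac{s_{m+1}(K_{n+1}\circ T)}{s_m(K_n)}\to0.$$
Therefore $A(Z_0)F\subset F\circ T$.

**Step 2: this subspace carries the full $k$-volume growth.** Fix an integer $\ell$ with $\beta\ell>|\Sigma_k|$, and put $N=\ell n$. In this step, $o(n)$ denotes a random quantity whose ratio to $n$ tends to zero in probability.

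The product $A_nK_N$ has the law of $A_{n+N}$. Choose $v\in B^k$ with $\operatorname{vol}(A_nK_Nv)\ge V_k(A_nK_N)/2$, and let $W=\operatorname{span}K_Nv$. Then
$$\operatorname{Jac}(A_n|W)\cdot\operatorname{vol}(K_Nv)=e^{(n+N)\Sigma_k+o(n)}.$$
The two factors are at most $D_k(A_n)=e^{n\Sigma_k+o(n)}$ and $V_k(K_N)=e^{N\Sigma_k+o(n)}$, respectively. So each attains its upper bound up to a factor $e^{o(n)}$.

Apply Lemma 6(2) to $W$ and Lemma 6(1) to $F_N$. This yields
$$\delta(W,F_N)\le e^{o(n)}s_{m+1}(K_N)/s_k(K_N).$$
As $\lambda_k=\lambda_m$, we obtain $\delta(W,F)\le e^{-\beta N+o(n)}$.

Take a good basis $w$ of $W$, and let $w_i'$ be a nearest point of $F$ to $w_i$. Then $\|w'_i\|\le2$. By multilinearity and $\|A_n\|\le1$,
$$\operatorname{vol}(A_nw')\ge e^{n\Sigma_k+o(n)}-e^{-\beta N+o(n)}.$$
The choice of $\ell$ now gives $D_k(A_n|_F)\ge e^{n\Sigma_k+o(n)}$ with probability tending to one.

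By Step 1, $\log D_k(A_n|_F)$ is a subadditive process. By Kingman's theorem, its almost sure rate is the infimum of its normalized expectations. Hence
$$\mathbb E\log D_k(A_n|_F)\ge n\Sigma_k\quad\text{for every }n. \tag{6}$$

**Step 3: tight maximizing lifts.** Let $y_1,\dots,y_m$ be a good basis of $F$, determined by the past. Put $v_i=\sum_{j\le m}t_{ij}y_j$ for $i\le k$, and $W_0=\operatorname{span}v$. Almost surely $W_0\in G_k$ and $\operatorname{vol}(v)\le C$.

Expand a good basis of any $k$-plane of $F$ in the $y_j$. This gives
$$D_k(A_n|_F)\le C\max_{j_1<\dots<j_k}\operatorname{vol}(A_ny_{j_1},\dots,A_ny_{j_k}).$$
Condition on the chain, and apply Lemma 4 to the variables $t_{ij_i}$ for a maximizing choice of indices. With (6), we get
$$\mathbb E\log\operatorname{Jac}(A_n|W_0)\ge n\Sigma_k-C. \tag{7}$$

Given $Z_0$, the plane $W_0$ is independent of the future. So $\xi_n=(Z_n,A_nW_0)$ is a $Q$-chain started from a lift. By (7), it almost surely avoids $\dagger$, and $\Lambda_k\ge\Sigma_k$. Thus $\Lambda^\sharp=\Lambda_k=\Sigma_k$, and the Cesàro averages of the laws of $\xi_n$ satisfy (1).

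These averages are tight. Indeed, $A_nW_0\subset F\circ T^n$, and the law of $F\circ T^n$ does not depend on $n$. Moreover, the $k$-planes contained in members of a compact subset of $G_m$ form a compact subset of $G_k$.

Finally, $W\mapsto\operatorname{Jac}(L|W)$ is continuous, and $W\mapsto LW$ is continuous wherever the Jacobian is positive. Dominated convergence then verifies the continuity hypotheses of Theorem 1(c). That theorem completes the proof of (i).

**Proof of (iii).** Monotonicity was shown in §4.3. If $\lambda_k>\kappa$, then $\Lambda_j=\Sigma_j$ for all $j\le k$, so $\gamma_k=\lambda_k$. Otherwise, let $r\le k$ be the first index with $\lambda_r=\kappa$. Then $\Lambda_{r-1}=\Sigma_{r-1}$ is finite and $\Lambda_r\le\Sigma_r$. Therefore $\gamma_k\le\gamma_r\le\kappa=\lambda_k$. ∎

**Remark 7.** If $\nu$ is not ergodic, the pointwise exponents are shift-invariant, and hence are almost surely functions of $Z_0$. Suppose $\lambda_k>\kappa$ almost surely. Split $Z$ into countably many invariant sets on which $m$ is constant, the gap is bounded away from zero, and $|\Sigma_k|$ is bounded. Steps 1–3 apply on each piece, with the mean of $\Sigma_k$ in (6) and (7). Proposition 5 and Theorem 1(c) do not use ergodicity. Adding the resulting lifts gives the formula in (i) for the integrated exponents.

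## 6. The entropy bound

We return to the original, unnormalized cocycle. We may assume $\kappa>-\infty$, so all $\Sigma_k$ are finite.

Fix $k$, and fix $n$ with $H(A_n\mid Z_0)<\infty$. For almost every $z$, the product $A_n$ takes under $\mathbb P_z$ countably many values $L_a$, with probabilities $q_a>0$, and
$$H_z:=-\sum_a q_a\log q_a<\infty,\qquad \sum_aq_a|\log D_k(L_a)|<\infty.$$
Choose $w_a\in B^k$ with $\operatorname{vol}(L_aw_a)\ge D_k(L_a)/2$, and set
$$v_i=\sum_aq_a^{1/p}\,t_{ia}\,w_{a,i}\qquad(i\le k).$$
By the type inequality and the symmetry of the $t_{ia}$, this series converges in $L^p$, and $\mathbb E\|v_i\|\le\tau$. Hence
$$\mathbb E\log^+\operatorname{vol}(v)\le\log k!+k\log(1+\tau).$$
For each $a$, Lemma 4 applied to $t_{1a},\dots,t_{ka}$ gives
$$\mathbb E\log\operatorname{vol}(L_av)\ge\log D_k(L_a)+\tfrac kp\log q_a-k-\log2.$$
In particular $v$ is almost surely linearly independent. Subtract the two estimates and average over $a$. A supremum over $W$ dominates the average over $W=\operatorname{span}v$, so
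$$
\sup_W\mathbb E_z\log\operatorname{Jac}(A_n|W)\ge\mathbb E_z\log D_k(A_n)-\tfrac kpH_z-C(k,\tau).
$$

Integrate in $z$, divide by $n$, and let $n\to\infty$ along a sequence realizing $h$. We obtain
$$\Lambda_k\ge\Sigma_k-kh/p\ge k(\kappa-h/p).$$
Since $(\gamma_j)$ is nonincreasing, $\gamma_j\ge\lim_k\Lambda_k/k\ge\kappa-h/p$ for every $j$. This proves (iv). ∎

## 7. Sharpness

**Proof of (v).** Choose a finite alphabet with positive probabilities $(q_a)$ of entropy $h$. Let the $Z_n$ be i.i.d. with this law, and let $\mathcal W$ be the set of finite words.

On $\ell_p(\mathcal W)$, let $R_a$ send the basis vector $\mathbf e_{aw}$ to $\mathbf e_w$, and annihilate basis vectors whose words do not begin with $a$. On $\ell_p(\mathbb N)$, let $D=\operatorname{diag}(e^{c_j})$. Define
$$A(a)=e^\kappa R_a\oplus D\quad\text{on }\ \ell_p(\mathcal W)\oplus_p\ell_p(\mathbb N)\cong\ell_p.$$
Then $A_n=e^{n\kappa}R_w\oplus D^n$, where $R_w$ deletes the prefix $w=Z_0\cdots Z_{n-1}$. Distinct words give distinct operators, so $H(A_n\mid Z_0)=(n-1)h$.

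The operator $R_w$ maps the unit ball of $\ell_p(\mathcal W)$ onto itself. Therefore
$$e^{n\kappa}\le s_k(A_n)\le\max(e^{n\kappa},e^{nc_k}),$$
which gives $\inf_k\lambda_k=\kappa$.

Let $q_w$ be the probability of the word $w$. For fixed $x$ and the random word $w$ of length $n$,
$$\mathbb E\big(\|R_wx\|^p/q_w\big)=\sum_{|w|=n}\|R_wx\|^p\le\|x\|^p.$$
Since $\frac1n\log q_w\to-h$, Markov's inequality and Borel–Cantelli give
$$\limsup_n\tfrac1n\log\|R_wx\|\le-h/p\quad\text{a.s.}$$
Also $s_j(D^n)\le e^{nc_j}$, so (4) gives $V_j(D^n)\le(j!)^2e^{n(c_1+\dots+c_j)}$.

A frame $v(Z_0)$ takes only finitely many values. Split each of its vectors into its two components, expand multilinearly, and use (3). The growth rate of $\operatorname{vol}(A_nv(Z_0))$ is then almost surely at most
$$\max_{0\le j\le k}\big(c_1+\dots+c_j+(k-j)(\kappa-h/p)\big)=c_1+\dots+c_k.$$
By (ii), $\Lambda_k\le c_1+\dots+c_k$. The span of the first $k$ coordinates of the second summand gives the reverse inequality. Hence $\gamma_k=c_k$. ∎

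**The compactification cannot be omitted when $\lambda_k=\kappa$.** Let $Z$ be a point and let $A$ be the forward shift on $\ell_2(\mathbb N)$. Then $\lambda_k=\gamma_k=0$ for all $k$. The smallest index occurring in the supports of vectors of $W$ increases by one at each step. So $G_k$ carries no invariant probability.

**The two spectra can differ for invertible operators.** Let $X=L^2(\{0,1\}^{\mathbb Z})$ with the fair product measure and shift $\sigma$. Let $m_a(x)=1$ if $x_0=a$, and $m_a(x)=1/2$ otherwise. Drive the invertible operators $A(a)f=(m_af)\circ\sigma^{-1}$ by fair coin tosses.

Each $A_n$ is a contraction and is isometric on functions supported on a suitable cylinder. So $\lambda_1=0$. On the other hand, $\mathbb E\|A_nf\|^2=(5/8)^n\|f\|^2$, and Jensen's inequality gives $\gamma_1\le\frac12\log\frac58<0$.
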